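# Wave operators and Levinson's theorem for scaling-critical potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H=-\Delta+V$ on $\mathbb R^d$, $d\ge2$, where $V$ is bounded and $o(|x|^{-2})$, or $d\ge3$ and $V\in L^{d/2}$. With no assumption at zero energy, we prove a closed formula for the wave operators modulo compact operators, determine the low-energy scattering matrix, and prove Levinson's theorem as an index theorem. In the plane this was known for decay $|x|^{-11-\epsilon}$. The condition $o(|x|^{-2})$ cannot be relaxed to $O(|x|^{-2})$. In the plane our class allows infinitely many bound states. We show that the negative spectrum determines the low-energy scattering matrix, and that an exact Levinson theorem still holds.

## 1. Introduction

### 1.1 Known results

Let $H_0=-\Delta$, $W_\pm=\text{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0}$ and $S=W_+^*W_-$. Let $S(\lambda)$ be the scattering matrix on $\mathfrak h=L^2(\mathbb S^{d-1})$, and let $A$ generate the dilations $e^{itA}f(x)=e^{dt/2}f(e^tx)$.

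Kellendonk and Richard proposed to express $W_-$ through $A$ and $S$ modulo compact operators, and so to obtain Levinson's theorem as an index theorem [KR, Ri]. When zero may be an eigenvalue or a resonance, the best results known to me assume $|V(x)|\lesssim\langle x\rangle^{-\rho}$ with the following exponents.

| dimension | decay | references |
|---|---|---|
| $2$ | $\rho>11$ | [RTZ] without p-resonances, [ANRR] in general |
| $3$ | $\rho>5$ | [JK, RT, AR1] |
| $4$ | $\rho>12$ | [AR1, AR2] |
| $d\ge5$ | $\rho>(3d+4)/2$ | [AR1] |

Trace versions of Levinson's theorem for non-radial potentials appear in [Ne, BGD, JNW]. The last paper allows an exactly homogeneous tail $q(\omega)|x|^{-2}$, which is not treated here, but needs a rapidly decaying remainder. Optimal decay has been reached on the half-line [I], and the question is raised for the plane in [RTZ, Remark 1.2].

The results in the table rest on threshold expansions of the resolvent [JK, JN]. At critical decay even the zero modes have no universal asymptotics. For example, in $\mathbb R^4$ the function $\psi=\langle x\rangle^{-2}\log^a(2+|x|^2)$ is a zero mode for $V=\Delta\psi/\psi\in L^2$, for every real $a$.

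### 1.2 New results

Throughout, $d\ge2$ and $H$ is the form sum $H_0+V$, where:

**(V)** $V=V_1+V_2$ with $V_1,V_2$ real, $V_1$ bounded, and $|x|^2V_1(x)\to0$ at infinity. If $d\ge3$ then $V_2\in L^{d/2}$, and if $d=2$ then $V_2=0$.

Let $N\le\infty$ be the number of eigenvalues of $H$, with multiplicity and including zero. Put
$$Z_\sigma=\{\psi\in H^1_{\rm loc}:H\psi=0,\ \langle x\rangle^{-\sigma}\psi\in L^2\},\qquad Z=Z_{1/4},\qquad n=\dim(Z/\ker H).$$
We show that $\dim Z<\infty$, and that $n\le2$ for $d=2$, $n\le1$ for $d=4$, and $n=0$ otherwise. For rapidly decaying $V$, the number $n$ counts p-resonances ($d=2$) or s-resonances ($d=4$). Set $\vartheta=1$ if $d=3$ and $Z_1\ne\ker H$, which is the three-dimensional resonant case. Otherwise set $\vartheta=0$.

Let $\boldsymbol\psi$ be a column vector whose entries form a real basis of $Z$. Put $M(r)=\int_{|y|<r}\boldsymbol\psi\boldsymbol\psi^{\mathsf T}$. Fix a large $r_0$, write $[x]=\max(|x|,r_0)$, and define $U$ through its adjoint:
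$$(U^*g)(x)=g(x)-\boldsymbol\psi(x)^{\mathsf T}M([x])^{-1}\int_{|y|<[x]}\boldsymbol\psi(y)g(y)\,dy. \tag{1.1}$$
Thus $U^*$ subtracts from $g$ its best approximation by zero modes on the ball of radius $[x]$. It does not depend on the basis, and $U=1$ if $Z=0$. Finally let
$$\varphi(t)=\tfrac12\Big(1+\tanh\frac{\pi(t-i\nu)}2\Big),\qquad \nu=\tfrac12\ \text{ if }d=3,\qquad \nu=0\ \text{ otherwise}.$$

**Theorem A (wave operators).** *Under* (V) *there is a compact operator $K$ such that*
$$W_-=U\big(1+\varphi(A)(S-1)\big)+K.$$
*The operator $U$ is a partial isometry of Fredholm index $n$. If $n=0$, then $U-1$ is Hilbert–Schmidt, so $U$ may be omitted.*

Let $\Pi$ be the projection of $\mathfrak h$ onto the constants. For $\lambda>0$ put $\ell(\lambda)=\log(\lambda/|E|)$, where $E$ is a negative eigenvalue of $H$ minimizing $|\log(\lambda/|E|)|$. Put $\ell=\infty$ if there is none.

**Theorem B (scattering matrix).** *Assume* (V). *The following limits are in operator norm as $\lambda\downarrow0$.*

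1. *If $d\ge3$, then $S(\lambda)\to1-2\vartheta\Pi$.*
2. *If $d=2$, then*
$$S(\lambda)=1+\frac{2\pi i}{\ell(\lambda)-i\pi}\,\Pi+o(1).$$
*In particular $S(\lambda)\to1$ if $N<\infty$. If $N=\infty$, the negative eigenvalues $E_1\le E_2\le\cdots$ satisfy $E_{k+1}/E_k\to0$, and $S(\lambda)$ has no limit.*

The case $N=\infty$ occurs, for instance for $V=-\langle x\rangle^{-2}/\log(2+|x|)$.

Let $\mathcal G$ be the group of invertible operators in $1+\mathcal K(\mathfrak h)$. Then $\pi_1(\mathcal G)=\mathbb Z$. We write $\operatorname{wind}$ for the class of a loop, normalized as the winding number of the determinant on finite-dimensional loops. One always has $S(\infty)=1$, so $\operatorname{wind}S$ is defined if $S(0)=1$, with $\lambda$ increasing. If $S(0)=1-2\Pi$, we precede $S$ by the half-turn $e^{i\theta\Pi}$, $0\le\theta\le\pi$, and subtract $\frac12$ from the winding number of this loop.

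**Theorem C (Levinson's theorem).** *Assume* (V).

1. *If $N<\infty$, which always holds for $d\ge3$, then*
$$-\operatorname{wind}S=N+n+\tfrac12\vartheta.$$
2. *Let $d=2$ and $N\le\infty$. If $\lambda$ is small enough and $|\ell(\lambda)|$ is large enough, then*
$$-\operatorname{wind}\big(S|_{[\lambda,\infty]}\big)=\#\{k:E_k<-\lambda\}+\dim\ker H+n.$$
*Here the path is closed by the segment from $1$ to $S(\lambda)$.*
3. *Let $d=2$, $N<\infty$ and $V\in L^1$. Then $S(\lambda)\to1$ in trace norm as $\lambda\downarrow0$, and*
$$\frac1{2\pi}\Big[\arg\det S(\lambda)\Big]_0^\infty+\frac1{4\pi}\int V=-(N+n).$$

Part 3 is the formula of [BGD, ANRR]. It now holds for every $\rho>2$. Section 9 shows that Theorems A and B fail for $V=c|x|^{-2}1_{|x|>1}$, for every $c>0$.

### 1.3 Method

We use no resolvent expansion. A weighted elliptic estimate shows that a state of energy $R^{-2}$ is close to an element of $Z$ in the region $|x|\ll R$. The operator $U^*$ removes that element, which makes $U^*W_-$ almost diagonal with respect to dyadic energies. A scaling limit then identifies the diagonal blocks.

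The weighted estimates follow the ideas of [LM]. Point interactions as scaling limits are classical [AGHH], and $\varphi$ is the function found for them in [KR]. The operator (1.1) is modelled on the one-dimensional Gelfand–Levitan, or double commutation, transformation [GT]. A resonant correction of index $n$, in a different form, appears for rapidly decaying $V$ in [ANRR, AR2].

## 2. Notation and standard facts

Write $W=W_-$ and $J=1+\varphi(A)(S-1)$. Let $B_r=\{|x|<r\}$, and let $\|\cdot\|_\Omega$ be the norm of $L^2(\Omega)$. Fix a smooth radial $\eta$ with $0\le\eta\le1$, equal to $1$ on $B_1$ and supported in $B_2$. Put $\eta_R=\eta(\cdot/R)$.

The operators $F(\lambda)f=2^{-1/2}\lambda^{(d-2)/4}\hat f(\sqrt\lambda\,\cdot)\in\mathfrak h$ define the unitary $F$ that diagonalizes $H_0$. Put $R_0(\lambda)=(H_0-\lambda-i0)^{-1}$ and $G_\lambda=R_0(\lambda)\delta_0$. Let
$$Y=\langle x\rangle^{-1}L^2+L^{2d/(d+2)},\qquad Y^*=\langle x\rangle L^2\cap L^{2d/(d-2)},$$
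where the second spaces are omitted if $d=2$. Then $V:Y^*\to Y$ is bounded.

**(F1) Free estimates** ([Ag], [KRS] with real interpolation, and the Stein–Tomas theorem). The maps $R_0(\lambda):Y\to Y^*$ and $F(\lambda):Y\to\mathfrak h$ are uniformly bounded for $\lambda\ge\frac12$. They are strongly continuous into $L^2_{\rm loc}$ and $\mathfrak h$ respectively. For $\mu\le1$ one has $\|F(\mu)\|_{Y\to\mathfrak h}^2\lesssim\mu^{-1/2}$.

**(F2) Positive energies.** By [KT, Theorem 3], $H$ has no positive eigenvalues. By [IS], the limiting absorption principle holds on $(0,\infty)$, and $\operatorname{Ran}W$ is the orthogonal complement of the eigenvectors.

The function $v=|V|^{1/2}$ is a limit of bounded compactly supported functions in the operator norm $Y^*\to L^2$. Hence $vR_0(\lambda)v$ and $vF(\lambda)^*$ are compact, norm continuous, and tend to $0$ as $\lambda\to\infty$. The same three properties follow for
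$$B(\lambda)=v\big(\operatorname{sgn}V+vR_0(\lambda)v\big)^{-1}vF(\lambda)^*:\mathfrak h\to Y,$$
where $\operatorname{sgn}0=1$. Put $\Psi(\lambda)=F(\lambda)^*-R_0(\lambda)B(\lambda)$. Then $B=V\Psi$, and $u=\Psi(\lambda)a\in Y^*\cap H^1_{\rm loc}$ solves $Hu=\lambda u$. The stationary formulas [Ya, Ch. 5] are
$$S(\lambda)=1-2\pi iF(\lambda)B(\lambda),\qquad \big(F(W-1)F^*a\big)(\mu)=-\int_0^\infty\frac{F(\mu)B(\lambda)a(\lambda)}{\mu-\lambda-i0}\,d\lambda, \tag{2.1}$$
for $a$ compactly supported in $(0,\infty)$.

**(F3) The kernel of $\varphi(A)$.** One has
$$\big(F\varphi(A)F^*b\big)(\mu)=\frac1{2\pi i}\int_0^\infty\Big(\frac\mu\lambda\Big)^{\nu/2}\frac{b(\lambda)}{\mu-\lambda-i0}\,d\lambda. \tag{2.2}$$
Indeed, $\lambda^{-(1+it)/2}$ is a generalized eigenfunction of $FAF^*$ with eigenvalue $t$. With $\alpha=(1-\nu-it)/2$, the right side multiplies it by $(1-e^{-2\pi i\alpha})^{-1}=\varphi(t)$.

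**(F4) The index theorem for singular integral operators on a half-line** (see [Ri, §4.4]). Let $\Sigma:[0,\infty]\to\mathcal G$ be continuous, with $\Sigma(\infty)=1$. Suppose $\Gamma(t)=1+\varphi(t)(\Sigma(0)-1)$ is invertible for all $t\in\mathbb R$. Then $1+\varphi(A)(\Sigma(H_0)-1)$ is Fredholm. Its index is the winding number of the loop formed by $\Gamma$ followed by $\Sigma$, both with increasing parameter.

**Dyadic projections.** Let $I_0=[1,\infty)$ and $I_j=[4^{-j},4^{1-j})$ for $j\ge1$. Put $P_j=1_{I_j}(H_0)$ and $Q_j=1_{I_j}(|H|)$, so that $WP_j=Q_jW$. We have
$$\|P_jf\|\le2^j\|\nabla f\|\quad(j\ge0),\qquad \|P_j1_{B_r}\|\lesssim(2^{-j}r)^{d/2}\quad(j\ge1). \tag{2.3}$$
Taking Hilbert–Schmidt norms of the kernel (2.2) on separated dyadic intervals gives
$$\|P_j\varphi(A)P_i\|\lesssim2^{-|i-j|/2}. \tag{2.4}$$

**Scaling.** The unitary map $u\mapsto\varepsilon^{-d/2}u(\cdot/\varepsilon)$ commutes with $A$. It transforms $\varepsilon^{-2}H$ into $H_\varepsilon=-\Delta+V_\varepsilon$, where $V_\varepsilon=\varepsilon^{-2}V(\cdot/\varepsilon)$. We denote the corresponding objects by $Z^\varepsilon_\sigma$, $\Psi_\varepsilon$, and so on. In particular $S_\varepsilon(\lambda)=S(\varepsilon^2\lambda)$. By (V) and Hölder's inequality,
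$$\|1_{|x|>1}V_\varepsilon\|_{Y^*\to Y}\to0\qquad(\varepsilon\to0). \tag{2.5}$$

## 3. Elliptic estimates near zero energy

Let $\|f\|_*^2=\|\nabla f\|^2+\|\langle x\rangle^{-1}f\|^2$. By (V) and Sobolev's inequality,
$$\int_{|x|>R}|V||f|^2\le\beta(R)\|f\|_*^2,\qquad\beta(0)<\infty,\qquad\lim_{R\to\infty}\beta(R)=0. \tag{3.1}$$
Also, $V$ is infinitesimally form bounded. For a real smooth cutoff $\zeta$,
$$\operatorname{Re}\langle\zeta^2u,Hu\rangle=\|\nabla(\zeta u)\|^2+\int V|\zeta u|^2-\|u\nabla\zeta\|^2. \tag{3.2}$$
Here either $u\in D(H)$, or $u\in H^1_{\rm loc}$ and $\zeta$ has compact support. If $\zeta$ vanishes on a sufficiently large ball, (3.1) gives
$$\|\zeta u\|_*^2\lesssim|\langle\zeta^2u,Hu\rangle|+\|u\nabla\zeta\|^2+\|\langle x\rangle^{-1}\zeta u\|^2. \tag{3.3}$$
This contains Caccioppoli's inequality: on an annulus of large size $R$, the quantity $R\|\nabla u\|$ is controlled by $\|u\|+R^2\|Hu\|$ on a slightly larger annulus. In particular $Z\cap L^2=\ker H$.

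We shall also use Green's identity. If $H_\varepsilon y_i=\lambda_iy_i$ with $y_i\in H^1_{\rm loc}$, then
$$(\lambda_2-\lambda_1)\int\eta\,y_1y_2=-\int([\Delta,\eta]y_1)\,y_2. \tag{3.4}$$

**Lemma 1.** *Let $\sigma=\frac14$, or let $d=3$ and $\sigma=1$. Then $\dim Z_\sigma<\infty$, and for all large $R$ the following hold with uniform constants.*

(a) *If $u\in H^1_{\rm loc}$ and $Hu\in L^2_{\rm loc}$, there is $\psi\in Z_\sigma$ such that*
$$\|u-\psi\|_{B_r}\lesssim(r/R)^\sigma\big(\|u\|_{B_{4R}}+R^2\|Hu\|_{B_{4R}}\big)\qquad(1\le r\le R).$$

(b) *If $\psi\in Z_\sigma$, $t\ge1$ and $R\le r\le2R$, then*
$$t^{-\sigma}\|\psi\|_{B_{tR}}+R\|\nabla\psi\|_{R/2<|x|<4R}+R^{1/2}\|\psi\|_{\partial B_r}\lesssim\|\psi\|_{B_R}.$$

*Moreover, $n\le2$ if $d=2$, $n\le1$ if $d=4$, and $n=0$ otherwise.*

*Proof.* For real $s$, let $X_s$ consist of the functions $u=|x|^{s-d/2}\Phi(\log|x|,x/|x|)$ with $\Phi\in H^1(\mathbb R\times\mathbb S^{d-1})$. Its norm is equivalent to $\||x|^{-s}u\|+\||x|^{1-s}\nabla u\|$.

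Take the Fourier transform in $\log|x|$ and expand in spherical harmonics. Then $-\Delta:X_s\to X_{2-s}^*$ becomes the map $H^1\to H^{-1}$ with symbol
$$m_l^2-(i\tau+s-1)^2,\qquad m_l=l+\tfrac{d-2}2,\quad l=0,1,\dots$$
If $s\ne1\pm m_l$ for all $l$, its modulus is comparable to $1+\tau^2+l^2$, so the map is an isomorphism. This applies to $s=\pm\frac14$, and to $s=1$ when $d=3$.

Put $V^L=1_{|x|>L}V$. Apply (3.1) to $(1-\eta)|x|^{1-s}u$ and $(1-\eta)|x|^{s-1}\phi$, with $u\in X_s$ and $\phi\in X_{2-s}$. This gives $\|V^L\|_{X_s\to X^*_{2-s}}\lesssim\beta(L)$. Fix $L$ so large that $-\Delta+V^L$ is an isomorphism for the listed values of $s$. Write $\|u\|_{(\sigma)}=\|\langle x\rangle^{-\sigma}u\|+\|\langle x\rangle^{1-\sigma}\nabla u\|$. Then
$$\|u\|_{(\sigma)}\lesssim\|\langle x\rangle^{2-\sigma}Hu\|\qquad\text{if }\|u\|_{(\sigma)}<\infty\text{ and }u=0\text{ on }B_L. \tag{3.5}$$

Apply (3.5) to $(1-\eta_L)u$, and use (3.2) on $B_{4L}$. Whenever $\|u\|_{(\sigma)}<\infty$, we get
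$$\|u\|_{(\sigma)}\lesssim\|\langle x\rangle^{2-\sigma}Hu\|+\|u\|_{B_{4L}}.$$
Elements of $Z_\sigma$ have finite norm by Caccioppoli's inequality. By Rellich's theorem and the last estimate, every bounded sequence with $\|\langle x\rangle^{2-\sigma}Hu_k\|\to0$ has a subsequence converging to an element of $Z_\sigma$. Hence $\dim Z_\sigma<\infty$, and
$$\inf_{\psi\in Z_\sigma}\|u-\psi\|_{(\sigma)}\lesssim\|\langle x\rangle^{2-\sigma}Hu\|.$$
Apply this to $\eta_Ru$ and bound $[\Delta,\eta_R]u$ by Caccioppoli's inequality. This proves (a).

In the same way, (3.5) gives $\|(1-\eta_{R/4})\psi\|_{(\sigma)}\lesssim R^{-\sigma}\|\psi\|_{B_R}$ for $\psi\in Z_\sigma$. Together with the trace inequality on an annulus, this proves (b).

Finally let $\psi\in Z$. The function $f=H((1-\eta_L)\psi)$ is supported in $L\le|x|\le2L$. Let $u\in X_{-1/4}$ solve $(-\Delta+V^L)u=f$. Since $f-V^Lu$ is supported in $|x|\ge L$, it lies in $X^*_{2-s}$ for all $s\ge-\frac14$.

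Its two preimages under $-\Delta$ in $X_{\pm1/4}$ differ by the residues met when the Fourier contour is shifted. These occur only at $s=0$, in the channels with $m_l=1$. There are two such spherical harmonics if $d=2$, one if $d=4$, and none otherwise. The residues are linear in $\psi$. If they vanish, then $u\in X_{1/4}$, so $u=(1-\eta_L)\psi$ by uniqueness, and $\psi\in L^2$. ∎

By (b), $M(r)$ is invertible for large $r$. We take $r_0$ so large that Lemma 1 holds for $R\ge r_0$.

**Lemma 2.** *Let $\varepsilon_k\to0$.*

(a) *Suppose $H_{\varepsilon_k}u_k=\lambda_ku_k$, $\lambda_k\to\lambda$, and $u_k$ is bounded in $L^2(B_t)$. Then a subsequence converges in $H^1_{\rm loc}(B_t\setminus0)$ to a solution of $-\Delta u=\lambda u$ there.*

(b) *Suppose $\psi_k\in Z^{\varepsilon_k}_\sigma$ is bounded in $L^2(B_1)$. If $\sigma=\frac14$, then $\psi_k\to0$ in $H^1_{\rm loc}(\mathbb R^d\setminus0)$. If $d=3$ and $\sigma=1$, every limit point is a multiple of $|x|^{-1}$.*

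*Proof.* (a) Caccioppoli's inequality gives local $H^1$ bounds away from $0$. By the rescaled (3.1), $V_{\varepsilon_k}u_k\to0$ in $H^{-1}_{\rm loc}$ there. Now use Rellich's theorem and the interior estimate for $\Delta$.

(b) By Lemma 1(b) and part (a), the sequence is precompact away from $0$. Each limit $\psi$ is harmonic there and satisfies $\|\psi\|_{B_t}\lesssim t^\sigma$ for $t\ge1$. Its spherical harmonic coefficients are combinations of the powers $r^l$ and $r^{2-d-l}$, or of $1$ and $\log r$ when $d=2$, $l=0$.

A term of degree $a$ can occur only if $0<a+d/2\le\sigma$. The first inequality comes from square integrability at $0$, and the second from the growth bound. Since $a$ is an integer, there is no such term for $\sigma=\frac14$. For $d=3$ and $\sigma=1$, only $a=-1$ is possible. ∎

The next lemma says that scattering solutions cannot concentrate on the zero modes.

**Lemma 3.** *Let $\varepsilon_k\to0$ and $H_{\varepsilon_k}u_k=\lambda_ku_k$, with $\|u_k\|_{B_4}$ bounded. Suppose that either $\lambda_k\to\lambda\ne0$, or $\lambda_k=0$ and $u_k\perp Z^{\varepsilon_k}$ in $L^2(B_1)$. Then a subsequence converges in $L^2(B_3)$ and in $H^1_{\rm loc}(B_4\setminus0)$.*

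*Proof.* Lemma 1(a) gives $\psi_k\in Z^{\varepsilon_k}$ with $\|u_k-\psi_k\|_{B_r}\lesssim r^{1/4}$ for $\varepsilon_k\le r\le1$. By Lemma 2(b), $\psi_k\to0$ in $H^1_{\rm loc}(\mathbb R^d\setminus0)$.

In the first case, (3.4) gives $\lambda_k\int\eta\,\bar\psi_ku_k\to0$. In the second case, $\int_{B_1}\bar\psi_ku_k=0$. In both cases it follows that $\int_{B_r}\bar\psi_ku_k\to0$ for each fixed $r\le1$. Hence
$$\limsup_k\|u_k\|^2_{B_r}=\limsup_k\Big|\int_{B_r}\overline{(u_k-\psi_k)}\,u_k\Big|\lesssim r^{1/4}.$$
Combine this with Lemma 2(a). ∎

## 4. The operator $U$

Put $T=1-U$.

**Lemma 4.**

(a) *For $g\in L^2$ and $r\ge r_0$,*
$$\|U^*g\|_{B_r}=\min_{\psi\in Z}\|g-\psi\|_{B_r}. \tag{4.1}$$
*Moreover $UU^*=1-1_{\{0\}}(H)$ and $\ker U=1_{B_{r_0}}Z$. Thus $\operatorname{ind}U=n$. If $n=0$, then $T$ is Hilbert–Schmidt.*

(b) *For $L\ge r_0$, $\ \|\nabla Tg\|_{|x|>L}+\|\nabla T^*g\|_{|x|>L}\lesssim L^{-1}\|g\|$.*

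(c) *Each $P_jT^*$ is compact, and $\|P_jT^*\|\to0$ as $j\to\infty$.*

*Proof.* (a) Let $\Lambda_r$ be the orthogonal projection onto $1_{B_r}Z$, and put $c(r)=M(r)^{-1}\int_{B_r}\boldsymbol\psi g$. Then $\|\Lambda_rg\|^2=c^*Mc$. Differentiating gives, for a.e. $r>r_0$,
$$\frac d{dr}\big(\|g\|^2_{B_r}-c^*Mc\big)=\int_{\partial B_r}|g-\boldsymbol\psi^{\mathsf T}c(r)|^2=\frac d{dr}\|U^*g\|^2_{B_r}.$$
Since (4.1) holds at $r=r_0$ by definition, it holds for all $r\ge r_0$.

We claim that $\Lambda_r\to1_{\{0\}}(H)$ strongly. On $\ker H$ this is clear. Let $g\perp\ker H$, $r_k\to\infty$, and $\psi_k\in Z$ with $\|\psi_k\|_{B_{r_k}}=1$. Since $\dim Z<\infty$, a subsequence converges in $Z$ to some $\psi$. This limit lies in $L^2$, hence in $\ker H$, and $1_{B_{r_k}}\psi_k\to\psi$ weakly. So $\langle1_{B_{r_k}}\psi_k,g\rangle\to0$, which proves the claim. Letting $r\to\infty$ in (4.1) shows that $U$ is bounded and $UU^*=1-1_{\{0\}}(H)$.

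Put $b(r)=\int_{|y|>r}M(|y|)^{-1}\boldsymbol\psi(y)g(y)\,dy$. Since $\int_r^\infty M^{-1}M'M^{-1}\le M(r)^{-1}$, the Cauchy–Schwarz inequality shows that the integral converges and that $b^*Mb\le\|g\|^2$. Taking the adjoint of (1.1),
$$Tg=\boldsymbol\psi^{\mathsf T}b(|x|)\ \text{ for }|x|>r_0,\qquad Tg=\Lambda_{r_0}g+\boldsymbol\psi^{\mathsf T}b(r_0)\ \text{ on }B_{r_0}. \tag{4.2}$$
Suppose $g=Tg$. Applying $\Lambda_{r_0}$ gives $b(r_0)=0$. For $r>r_0$ we have $b'=-M^{-1}M'b$, so $b=0$ and $g\in1_{B_{r_0}}Z$. The converse is clear. Finally $\|T\|_{\rm HS}^2=\int\boldsymbol\psi^{\mathsf T}M([y])^{-1}\boldsymbol\psi\,dy$, which is finite if $Z\subset L^2$.

(b) For $|x|>r_0$, both $Tg$ and $T^*g$ have the form $\boldsymbol\psi(x)^{\mathsf T}e(|x|)$, where
$$e^*Me\le\|g\|^2,\qquad M(r)e'(r)=\int_{\partial B_r}\boldsymbol\psi\,\tilde g,\qquad\|\tilde g\|\le\|g\|.$$
Here $(e,\tilde g)=(b,-g)$ or $(c,U^*g)$. Choose the basis of $Z$ orthonormal in $L^2(B_L)$. For $L<r<2L$ we then have $M(r)\ge1$ and $|e(r)|\le\|g\|$. By Lemma 1(b),
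$$\|(\nabla\boldsymbol\psi)^{\mathsf T}e\|_{L<|x|<2L}\lesssim L^{-1}\|g\|,\qquad\|\boldsymbol\psi^{\mathsf T}e'\|_{\partial B_r}\le\|\boldsymbol\psi\|^2_{\partial B_r}\|\tilde g\|_{\partial B_r}\lesssim L^{-1}\|\tilde g\|_{\partial B_r}.$$
Summing over dyadic shells proves (b).

(c) With the same basis, Lemma 2(b) gives
$$\|1_{L<|x|<2L}T^*\|\le\|\boldsymbol\psi\|_{L<|x|<2L}\to0\qquad(L\to\infty). \tag{4.3}$$
The operator $\eta_LT^*$ is Hilbert–Schmidt, and $\|P_j(1-\eta_L)T^*\|\lesssim2^j/L$ by (b) and (2.3). So $P_jT^*$ is compact. Taking $L=2^jt$ with $t>1$ and using (2.3) again,
$$\|P_jT^*\|\lesssim t^{-d/2}+\|1_{2^j/t<|x|<2^{j+1}t}\,T^*\|+t^{-1}.$$
Let $j\to\infty$, using (4.3), and then let $t\to\infty$. ∎

**Proposition 5.** *For all $i,j\ge0$, $\ \|Q_iUP_j\|\lesssim2^{-|i-j|/8}$.*

*Proof.* We may assume that $|i-j|$ is large. Then $L=2^{(i+j)/2}$ is large. Let $u\in\operatorname{Ran}Q_i$ be a unit vector.

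*Case $i>j$.* Here $\|Hu\|\le4^{1-i}$. By (4.1) and Lemma 1(a) with $R=2^i$,
$$\|\eta_LU^*u\|\lesssim(2^{-i}L)^{1/4}.$$
By (3.3) and Lemma 4(b), $\|\nabla((1-\eta_L)U^*u)\|\lesssim L^{-1}$. Thus (2.3) gives
$$\|P_jU^*u\|\lesssim(2^{-i}L)^{1/4}+2^j/L\lesssim2^{-(i-j)/8}.$$

*Case $i<j$.* Let $f\in\operatorname{Ran}P_j$ be a unit vector. By (2.3), $\|\eta_Lf\|\lesssim(2^{-j}L)^{d/2}\le2^{-(j-i)/2}$. It remains to treat $y=U(1-\eta_L)f$.

By (4.2), $y$ coincides on $B_L$ with an element of $Z$. Also $\|\nabla((1-\eta_L)f)\|\lesssim L^{-1}$. Lemma 4(b) therefore shows that $y\in H^1$ and
$$\|(1-\eta_{L/4})y\|_*\lesssim L^{-1}.$$
Write $u=Hu_1$ with $u_1\in\operatorname{Ran}Q_i$, so that $\|u_1\|\le4^i$. By (3.3),
$$\|(1-\eta_{L/2})u_1\|_*^2\lesssim4^i+16^iL^{-2}\lesssim4^i.$$
Let $\mathfrak q$ be the form of $H$. Since $Hy=0$ on $B_L$, we have $\mathfrak q[\eta_{L/2}u_1,y]=0$. Hence, by (3.1),
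$$|\langle u,y\rangle|=\big|\mathfrak q[(1-\eta_{L/2})u_1,(1-\eta_{L/4})y]\big|\lesssim2^i/L=2^{-(j-i)/2}.\qquad∎$$

## 5. The dyadic blocks of $W-J$

For $q\in L^2([1,\infty);Y)$ define $Dq$ by
$$(FDq)(\mu)=\int_1^\infty\frac{F(\mu)-(\mu/\lambda)^{\nu/2}F(\lambda)}{\mu-\lambda-i0}\,q(\lambda)\,d\lambda. \tag{5.1}$$

**Lemma 6.** *The map $D:L^2([1,\infty);Y)\to L^2(\mathbb R^d)$ is bounded, and each $(W-J)P_j$ is compact.*

*Proof.* The second term of (5.1) is bounded by (F1) and (2.2). For the first term on $\mu\ge\frac12$, use (F1) and the boundedness of the Hilbert transform on $L^2(\mathbb R;Y)$. The latter holds for each of the two summands of $Y$. For $\mu<\frac12$, use $\|\int q(\lambda)(\mu-\lambda)^{-1}d\lambda\|_Y\lesssim\|q\|$ and $\int_0^{1/2}\|F(\mu)\|^2d\mu<\infty$.

By (2.1) and (2.2),
$$(W-J)P_0f=Dq,\qquad q(\lambda)=-B(\lambda)(Ff)(\lambda). \tag{5.2}$$
By (F2), $B$ is a uniform limit on $[1,\infty)$ of finite sums of operators $\chi(\lambda)\langle a,\cdot\rangle y$. Here $\chi\in C_c([1,\infty))$, $a\in\mathfrak h$ and $y\in C_c^\infty$. For such a term the kernel in (5.1) has no singularity on the diagonal, and it is square integrable because $\nu<1$. So $(W-J)P_0$ is compact. Applying this to $V_\varepsilon$ gives the claim for every $j$. ∎

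We now study the limit of low energy. For $\lambda\in[1,4]$ and $a\in\mathfrak h$ put
$$u=\Psi_\varepsilon(\lambda)a,\qquad w=u-F(\lambda)^*a,\qquad h=[\Delta,\eta]w,\qquad g=h-(1-\eta)V_\varepsilon u.$$
Since $w=-R_0(\lambda)V_\varepsilon u$, we have
$$-V_\varepsilon u=(H_0-\lambda)(\eta w)+g,\qquad(1-\eta)w=R_0(\lambda)g,\qquad(S_\varepsilon(\lambda)-1)a=2\pi iF(\lambda)g. \tag{5.3}$$
Similarly, $g^0_\lambda=[\Delta,\eta]G_\lambda$ satisfies $\delta_0=(H_0-\lambda)(\eta G_\lambda)+g^0_\lambda$. In particular $F(\lambda)g^0_\lambda=F(\lambda)\delta_0$, which is a nonzero constant function.

**Proposition 7.** *Let $\varepsilon_k\to0$, $\lambda_k\to\lambda$ in $[1,4]$, and let $a_k$ be bounded in $\mathfrak h$. Along a subsequence there is $c\in\mathbb C$, with $c=0$ if $d\ge4$, such that*

- *$w_k\to cG_\lambda$ in $L^2_{\rm loc}(\mathbb R^d)$ and in $H^1_{\rm loc}(B_4\setminus0)$;*
- *$h_k\to cg^0_\lambda$ in $L^2$, and $g_k\to cg_\lambda^0$ in $Y$;*
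- *$(S_{\varepsilon_k}(\lambda_k)-1)a_k\to2\pi i\,c\,F(\lambda)\delta_0$ in $\mathfrak h$.*

*Proof.* Suppose first that $\|u_k\|_{B_4}$ is bounded. The free waves $F(\lambda_k)^*a_k$ are precompact in $C^\infty_{\rm loc}$. By Lemma 3, a subsequence of $w_k$ converges in $L^2(B_3)$ and in $H^1_{\rm loc}(B_4\setminus0)$. Hence $h_k$ converges in $L^2$ to some $h$ supported in $\overline{B_2}$.

By (5.3),
$$g_k-h_k=-1_{|x|>1}V_{\varepsilon_k}\big((1-\eta)F(\lambda_k)^*a_k+R_0(\lambda_k)g_k\big).$$
So (2.5) gives $\|g_k-h_k\|_Y\le o(1)(1+\|g_k\|_Y)$, and thus $g_k\to h$ in $Y$. It follows that $w_k=\eta w_k+R_0(\lambda_k)g_k$ converges in $L^2_{\rm loc}$ to a function $w$ satisfying $w=\eta w+R_0(\lambda)h$.

Therefore $w=R_0(\lambda)\tau$, where $\tau=(H_0-\lambda)(\eta w)+h\in H^{-2}$ is supported in $\overline{B_2}$. By Lemma 2(a), $\tau$ vanishes away from $0$. The only elements of $H^{-2}$ supported at $0$ are the multiples of $\delta_0$ if $d=2,3$, and zero if $d\ge4$. So $w=cG_\lambda$, and the three assertions follow.

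Suppose now that $\|u_k\|_{B_4}\to\infty$ along a subsequence. Divide by this norm, so that $\|u_k\|_{B_4}=1$ and $a_k\to0$, and apply the first part. The scattering matrix is unitary, so the third assertion forces $c=0$. Then $u_k\to0$ in $L^2(B_4)$, a contradiction. ∎

**Corollary 8.** *Define $s(\lambda)\in\mathbb C$ by $\Pi S(\lambda)\Pi=s(\lambda)\Pi$.*

(a) *As $\lambda\downarrow0$, $\ S(\lambda)=1+(s(\lambda)-1)\Pi+o(1)$ and $|s(\lambda)|\to1$. If $d\ge4$, then $S(\lambda)\to1$.*

(b) *As $j\to\infty$, $\ \|(W-J)P_j\|\to0$.*

*Proof.* (a) Proposition 7 gives $\|(1-\Pi)(S(\lambda)-1)\|\to0$, and $\|S(\lambda)-1\|\to0$ if $d\ge4$. Unitarity then gives $\|\Pi S(\lambda)(1-\Pi)\|\to0$ and $|s(\lambda)|\to1$.

(b) For $d\le3$ define $c=c(\varepsilon,\lambda,a)$, linear in $a$, by
$$\Pi(S_\varepsilon(\lambda)-1)a=2\pi i\,c\,F(\lambda)\delta_0.$$
For $d\ge4$ put $c=0$. Since Proposition 7 applies to every sequence,
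$$\sup_{\lambda\in[1,4],\ \|a\|=1}\Big(\|\eta(w-cG_\lambda)\|+\|g-cg^0_\lambda\|_Y\Big)\to0\qquad(\varepsilon\to0). \tag{5.4}$$
By (5.3),
$$-V_\varepsilon u=(H_0-\lambda)\big(\eta(w-cG_\lambda)\big)+(g-cg_\lambda^0)+c\,\delta_0.$$
Insert this in (5.1) and (5.2), with $a=(Ff)(\lambda)$ supported in $[1,4]$. The term $c\,\delta_0$ contributes nothing, because $F(\mu)\delta_0=(\mu/\lambda)^{\nu/2}F(\lambda)\delta_0$ for $d=2,3$. For the first term use $F(\mu)(H_0-\lambda)=(\mu-\lambda)F(\mu)$. We obtain
$$(W_\varepsilon-J_\varepsilon)f=\int_1^4\eta(w-cG_\lambda)\,d\lambda+D(g-cg^0).$$
By (5.4) and Lemma 6, its norm is $o(1)\|f\|$. Take $\varepsilon=2^{-j}$ and undo the scaling. ∎

## 6. Proof of Theorem A

Put $\Xi=U^*W-J$. Since $WP_i=Q_iW$ and $S$ commutes with $P_i$, Proposition 5 and (2.4) give
$$\|P_j\Xi P_i\|\lesssim2^{-|i-j|/8}. \tag{6.1}$$
Moreover,
$$P_j\Xi P_i=P_j(W-J)P_i-P_jT^*WP_i.$$
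By Lemma 4(c), Lemma 6 and Corollary 8(b), these blocks are compact and tend to $0$ as $i,j\to\infty$.

For each $m\in\mathbb Z$, the diagonal $\Xi_m=\sum_{j-i=m}P_j\Xi P_i$ is an orthogonal sum of such blocks, so it is compact. By (6.1), $\|\Xi_m\|\lesssim2^{-|m|/8}$. Hence $\Xi=\sum_m\Xi_m$ is compact.

Since $\operatorname{Ran}W\perp\ker H$, Lemma 4(a) gives $W=UU^*W=UJ+U\Xi$. The assertions about $U$ are in Lemma 4(a). ∎

## 7. Proof of Theorem B

By Corollary 8(a), it remains to determine $s(\lambda)$ for $d=2,3$. Let $\varepsilon_k\to0$ with $s(\varepsilon_k^2)\to s$, so that $|s|=1$. We pass to subsequences freely.

Apply Proposition 7 with $\lambda_k=1$ and $a_k=2\pi iF(1)\delta_0$. Then $F(1)^*a_k=G_1-\overline{G_1}$ and $c=s-1$. Hence
$$u_k\to u=sG_1-\overline{G_1}\qquad\text{in }L^2_{\rm loc}\text{ and in }H^1_{\rm loc}(B_4\setminus0).$$

Put $e(r)=1/(4\pi r)$ if $d=3$. Put $e(r)=-\frac1{2\pi}(\log\frac r2+\gamma)$ if $d=2$, where $\gamma$ is Euler's constant. A radial solution of $-\Delta y=\lambda y$ on $\mathbb R^d\setminus0$ has the form $y=\alpha\,e(r)+\alpha'+o(1)$ near $0$. We call $(\alpha,\alpha')$ its boundary data. The data of $u$ are
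$$\big(s-1,\tfrac i{4\pi}(s+1)\big)\quad(d=3),\qquad\big(s-1,\tfrac i4(s+1)\big)\quad(d=2).$$

We use the following observation.

**(∗)** *Suppose solutions of $H_{\varepsilon_k}y_k=\lambda'_ky_k$, with $\lambda_k'$ convergent, tend to a nonzero radial function $y$ in the sense of Lemma 3. Then the boundary data of $y$ and $u$ are proportional.*

Indeed, (3.4) for $y_k$ and $u_k$ passes to the limit. Green's formula on $\{|x|>r\}$ then shows that the boundary term of $y$ and $u$ on $\partial B_r$ tends to $0$ with $r$. Up to sign, its limit is the determinant of the two pairs of data.

**Dimension 3, $\vartheta=0$.** Here $Z_1=Z$. Lemma 1(a) with $\sigma=1$ gives $\psi_k\in Z^{\varepsilon_k}$ with $\|u_k-\psi_k\|_{B_r}\lesssim r$ for $\varepsilon_k\le r\le1$. By Lemma 2(b), $\psi_k\to0$ away from $0$. So $\|u\|_{B_r}\lesssim r$. Since $\|e\|_{B_r}$ is of order $r^{1/2}$, this forces $s=1$.

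**Dimension 3, $\vartheta=1$.** Here $Z=\ker H\subsetneq Z_1$. Choose $y_k\in Z_1^{\varepsilon_k}$ of norm one in $L^2(B_1)$ and orthogonal there to $Z^{\varepsilon_k}$. By Lemmas 1(b), 2(b) and 3, $y_k$ converges to a nonzero multiple of $|x|^{-1}$. By (∗), $s=-1$. This completes the proof of part 1.

**Dimension 2.** Let $y_k$ be normalized eigenfunctions of $H_{\varepsilon_k}$ with eigenvalues $-\kappa_k^2\to-\kappa^2<0$. Since $|V_\varepsilon|\lesssim|x|^{-2}$, identity (3.2) gives $\kappa_k^2\|(1-\eta_t)y_k\|^2\lesssim t^{-2}$. By Lemmas 2(a) and 3, a subsequence converges in $L^2(\mathbb R^2)$ to a unit vector $y$. The distribution $(-\Delta+\kappa^2)y\in H^{-2}$ is supported at $0$. Hence
$$y\text{ is a nonzero multiple of the Bessel function }K_0(\kappa|x|). \tag{7.1}$$
The data of $K_0(\kappa|x|)$ are $(2\pi,-\log\kappa)$. They are proportional to those of $u$ exactly when
$$s=\frac{\ell+i\pi}{\ell-i\pi},\qquad\ell=\log\kappa^{-2}. \tag{7.2}$$

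We may assume that $\ell(\varepsilon_k^2)$ converges in $[-\infty,\infty]$. If the limit $\ell$ is finite, then $H_{\varepsilon_k}$ has eigenvalues tending to $-e^{-\ell}$. So (∗) and (7.1) give (7.2), as required.

If the limit is infinite, we must show that $s=1$. Suppose $s\ne1$. Then (7.2) holds for some $\kappa\in(0,\infty)$. Let $y$ be the multiple of $K_0(\kappa|x|)$ with the same data as $u$. Near $0$ we have $u-y=O(r^2|\log r|)$ and $\nabla(u-y)=O(r|\log r|)$. For small $t$ put $f_k=\eta_tu_k+(1-\eta_t)y$. Then
$$(H_{\varepsilon_k}+\kappa^2)f_k=(1+\kappa^2)\eta_tu_k-[\Delta,\eta_t](u_k-y)+(1-\eta_t)V_{\varepsilon_k}y.$$
As $k\to\infty$, the upper limit of the norm of the right side is $O(t|\log t|)$. On the other hand $\|f_k\|\ge\|y\|_{|x|>1}>0$. Letting $t\to0$ shows that $H_{\varepsilon_k}$ has eigenvalues tending to $-\kappa^2$. This contradicts $|\ell(\varepsilon_k^2)|\to\infty$, and the asymptotic formula is proved.

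Finally let $N=\infty$. Suppose $E_{k+1}/E_k\to\kappa^2>0$ along a subsequence, and take $\varepsilon_k^2=|E_k|$. By (7.1), two orthogonal eigenfunctions converge to nonzero multiples of $K_0(|x|)$ and $K_0(\kappa|x|)$. These two functions are positive, so this is impossible. Thus $E_{k+1}/E_k\to0$. It follows that $s(\lambda)\to-1$ along $\lambda=|E_k|$ and $s(\lambda)\to1$ along $\lambda=\sqrt{E_kE_{k+1}}$. So $S(\lambda)$ has no limit. ∎

## 8. Proof of Theorem C

**Part 1.** Let $d\ge3$, or let $d=2$ and $N<\infty$. By Theorem B, $S$ is continuous on $[0,\infty]$. If $\vartheta=0$, then $\Gamma=1$ in (F4). If $\vartheta=1$, then $\Gamma(t)$ is the identity on $\ker\Pi$ and acts on the constants as
$$1-2\varphi(t)=-\tanh\pi t+\frac i{\cosh\pi t}.$$
This is the half-turn from $1$ through $i$ to $-1$. In both cases (F4) gives $\operatorname{ind}J=\operatorname{wind}S+\vartheta/2$. By Theorem A, $W$ is Fredholm, and
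$$-N=\operatorname{ind}W=\operatorname{ind}U+\operatorname{ind}J=n+\operatorname{wind}S+\vartheta/2.$$

**Part 2.** It suffices to prove the formula eventually along any sequence $\lambda\to0$ with $|\ell(\lambda)|\to\infty$. Let $\mathcal H_-$ be the negative spectral subspace of $H$. By (F2) and Lemma 4(a), the map
$$\mathcal T:L^2\oplus\mathcal H_-\oplus\ker U\to L^2,\qquad\mathcal T(f,y,z)=U^*Wf+U^*y+z,$$
is unitary. Put $P=1_{[\lambda,\infty)}(H_0)$ and $P'=P\oplus1_{(-\infty,-\lambda)}(H)\oplus1$. We claim that
$$\|P\mathcal T-\mathcal TP'\|\to0. \tag{8.1}$$
Define $j_0$ by $\lambda\in I_{j_0}$, and consider the three summands.

- On $\ker U$, the claim holds because this space has finite dimension and $P\to1$ strongly.
- On $\mathcal H_-$, the difference is $PU^*1_{[-\lambda,0)}(H)-(1-P)U^*1_{(-\infty,-\lambda)}(H)$. It involves only blocks $P_jU^*Q_i$ with $j_0$ between $i$ and $j$. For every fixed $m$, $Q_{j_0+m}$ eventually vanishes on $\mathcal H_-$. So the norm tends to $0$ by Proposition 5.
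- On $L^2$, the difference is $[P,\Xi]+[P,\varphi(A)](S-1)$. The first term tends to $0$ because $\Xi$ is compact. By (2.4), the second has norm at most a constant times $\sum_i2^{-|i-j_0|/2}\|(S-1)P_i\|$. This tends to $0$ by Theorem B.

By (8.1), $P\mathcal TP':\operatorname{Ran}P'\to\operatorname{Ran}P$ is eventually invertible and bounded below by $\frac12$. Its restriction $PU^*WP$ to the first summand is therefore bounded below by $\frac12$ and has index
$$-\big(\#\{k:E_k<-\lambda\}+\dim Z\big).$$

Let $\chi$ equal $0$ on $[0,\lambda]$ and $1$ on $[2\lambda,\infty]$, and be linear in between. Put $\Sigma=1+\chi(S-1)$ and $\tilde J=1+\varphi(A)(\Sigma(H_0)-1)$. By Theorem B, $\sup_{[\lambda,2\lambda]}\|S-1\|\to0$. Hence $\Sigma$ is eventually a loop in $\mathcal G$ homotopic to the one in the statement, and $\|P(J-\tilde J)P\|\to0$.

Thus $P\tilde JP$ differs from $PU^*WP$ by a compact operator and an operator of norm less than $\frac12$. The two have the same index on $\operatorname{Ran}P$. Since $\tilde J(1-P)=1-P$, this is also the index of $\tilde J$, which equals $\operatorname{wind}\Sigma$ by (F4). Finally $\dim Z=\dim\ker H+n$.

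**Part 3.** For $d=2$ and $f\in L^2$, the operator $F(\lambda)f$, with $f$ acting by multiplication, has Hilbert–Schmidt norm $\|f\|/\sqrt{4\pi}$. It is continuous in $\lambda$ in that norm. So $S(\lambda)-1$ is continuous in trace norm on $(0,\infty)$.

Use (5.3) at $\lambda=1$, and regard $h$ as an operator $h_\varepsilon:\mathfrak h\to L^2(B_2)$. Put $v_\varepsilon=1_{|x|>1}|V_\varepsilon|^{1/2}$ and $y_\varepsilon=v_\varepsilon(1-\eta)\Psi_\varepsilon(1)$. Then
$$S(\varepsilon^2)-1=2\pi i\big(F(1)h_\varepsilon-F(1)v_\varepsilon(\operatorname{sgn}V_\varepsilon)y_\varepsilon\big),$$
$$\big(1+v_\varepsilon R_0(1)v_\varepsilon\operatorname{sgn}V_\varepsilon\big)y_\varepsilon=v_\varepsilon(1-\eta)F(1)^*+v_\varepsilon R_0(1)h_\varepsilon.$$
Since $S(\varepsilon^2)\to1$, Proposition 7 gives $\|h_\varepsilon\|\to0$. The operator $F(1)1_{B_2}$ maps continuously into $C^\infty(\mathbb S^1)$, so it is trace class. Thus $F(1)h_\varepsilon\to0$ in trace norm.

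Next, $\|v_\varepsilon\|^2=\int_{|x|>1/\varepsilon}|V|\to0$ and $\sup_x\|G_1(x-\cdot)\|_{B_2}<\infty$. So the right side of the second identity tends to $0$ in Hilbert–Schmidt norm. By (F1) and (2.5), $\|v_\varepsilon R_0(1)v_\varepsilon\|\to0$. Hence $y_\varepsilon\to0$ in Hilbert–Schmidt norm, and so does $F(1)v_\varepsilon$. Therefore $S(\lambda)\to1$ in trace norm as $\lambda\downarrow0$.

As $\lambda\to\infty$, (F2) gives $S(\lambda)-1=-2\pi iF(\lambda)VF(\lambda)^*+o(1)$ in trace norm. The trace norm stays bounded and the operator norm tends to $0$. Hence, for the principal logarithm,
$$\operatorname{tr}\log S(\lambda)\to-2\pi i\cdot\frac1{4\pi}\int V.$$
For large $\lambda$, close $S|_{[0,\lambda]}$ by the path $\exp(t\log S(\lambda))$, with $t$ going from $1$ to $0$. This loop is homotopic to $S$ and continuous in trace norm. So
$$\operatorname{wind}S=\frac1{2\pi}\big[\arg\det S\big]_0^\lambda-\frac1{2\pi i}\operatorname{tr}\log S(\lambda).$$
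Let $\lambda\to\infty$ and apply part 1. ∎

## 9. Sharpness

Let $V=c|x|^{-2}1_{|x|>1}$ with $c>0$. In the channel of angular momentum $l$, put $m=l+\frac{d-2}2$ and $m'=\sqrt{m^2+c}$. The regular zero-energy solution, multiplied by $r^{(d-2)/2}$, equals $r^m$ for $r<1$. For $r>1$ it equals
$$\tfrac12\Big(1+\frac m{m'}\Big)r^{m'}+\tfrac12\Big(1-\frac m{m'}\Big)r^{-m'}.$$
The first coefficient is positive. Hence $Z=0$, $N=0$ and $U=1$.

For the same reason, matching Bessel functions at $r=1$ shows that the Bessel function of the first kind of order $m'$ dominates the exterior solution as $\lambda\downarrow0$. So $S(\lambda)$ tends to $z_l=e^{i\pi(m-m')}$ in this channel. For all large $l$ the number $z_l$ is not real. Thus Theorem B fails.

Suppose Theorem A held, so that $W-J$ is compact. Conjugate by the dilations of Section 2 and let $\varepsilon\to0$. The compact term tends strongly to $0$. Hence $1+\varphi(A)(z_l-1)$ is an isometry in channel $l$, and so $|1+\varphi(0)(z_l-1)|^2=1$. But this quantity equals $|1+z_l|^2/4$ if $\nu=0$, and $1+\operatorname{Im}z_l$ if $\nu=\frac12$. Neither equals $1$ when $z_l$ is not real. Thus Theorem A fails as well.
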